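\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Reactor Angle and Large Mixing Angle MSW Solution\\ from a Single Breaking of Flavor Democracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\e{\epsilon}
\def\l{\lambda}
\def\th{\theta}
\def\diag{{\rm diag}}

\begin{document}
\maketitle

\begin{abstract}
We present an $S_{3L}\times S_{3R}$ model in which one breaking matrix, fixed by the
charged lepton masses, also determines the flavor structure of the neutrino masses.
The model has six real parameters and is solved without expansion.
An identity of the democratic mass matrix makes the reactor angle three times larger
than in the original democratic models.
When the parameters are fixed by the measured masses and the large mixing angle (LMA)
MSW solution, we find $\sin^2\th_{13}=0.0225\pm0.0004$, $\sin^2\th_{23}=0.522\pm0.007$
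and $\delta=\pi$, in agreement with the global fits of December 2026.
We also prove that the mixing angles themselves are stable against radiative corrections.
\end{abstract}

Reactor experiments have turned the LMA-MSW solution into a precision test of lepton mass
matrices. JUNO finds $\sin^2\th_{12}=0.3036\pm0.0064$ \cite{JUNO}, and global analyses give
$\sin^2\th_{13}\simeq0.022$ and favor the normal mass ordering \cite{NuFIT,Bari}.
Flavor democracy, based on the $S_{3L}\times S_{3R}$ symmetry \cite{HHW,Koide}, gave an early
explanation of large lepton mixing \cite{FX,FTY}.
Tanimoto showed that it can accommodate the LMA-MSW solution, and that the form of his
neutrino mass matrix survives radiative corrections at leading order \cite{Tanimoto}.
In that model, however, the neutrinos are nearly degenerate, $\sin\th_{13}$ is about $0.05$,
and the value of the solar angle is sensitive to the radiative corrections.

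Later works obtained a large $\th_{13}$ by adding freedom: as many parameters as
observables \cite{Zhou}, random perturbations \cite{GKY}, or adjustable rotations \cite{DNP}.
The most economical $S_{3L}\times S_{3R}$ model that we know is that of Si, Yang and
Zhou \cite{SYZ}. It has six effective parameters and two unrelated breaking matrices.
Its phase $\delta\simeq-22^\circ$ is now outside the $2\sigma$ range of ref.~\cite{Bari},
and its value of $\th_{13}$ rests on a leading order diagonalization.\footnote{The neutrino
mass matrix in eq.~(10) of ref.~\cite{SYZ} is proportional to
$r'J+\left(\begin{smallmatrix}0&0&0\\0&t^2&t/2\\0&t/2&1\end{smallmatrix}\right)$,
with $J$ as in our eq.~(\ref{MC}). The reference values $m_1/m_2=0.25$ and $m_2/m_3=0.167$
correspond, through eq.~(11) of that paper, to $t=0.472$ and $r'=0.042$.
The exact eigenvector of the heaviest state is then $(0.048,\,0.306,\,0.951)$.
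Its component along $(1,-1,0)/\sqrt2$ alone contributes $0.033$ to $\sin^2\th_{13}$,
whereas the expansion gives $0.022$ in total.
We have not examined the rest of that parameter space.}
Here we construct a model with six parameters and only one breaking matrix.
We show that its exact solution agrees with all measured oscillation parameters,
and we bound the radiative corrections to the mixing angles.

For the charged leptons we keep the texture of refs.~\cite{Koide,FTY}:
\begin{equation}
M_\ell=\frac{c_\ell}{3}J+d_\ell D\ ,\qquad
J=\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad
D=\begin{pmatrix}-k&0&0\\0&k&0\\0&0&1\end{pmatrix},
\label{MC}
\end{equation}
with $c_\ell\gg d_\ell>0$ and $0<k\ll1$.
Its eigenvalues are $-m_e$, $m_\mu$ and $m_\tau$, so that
\begin{gather}
c_\ell+d_\ell=m_\tau+m_\mu-m_e\ ,\qquad
k^2d_\ell^2\left(\tfrac13c_\ell+d_\ell\right)=m_em_\mu m_\tau\ ,\nonumber\\
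\tfrac23c_\ell d_\ell-k^2d_\ell^2=m_\tau m_\mu-m_e(m_\tau+m_\mu)\ .
\label{inv}
\end{gather}
The masses at $M_Z$ are $0.486570$, $102.718$ and $1746.17$~MeV \cite{XZZ}. They give
\begin{equation}
c_\ell=1689.88\ {\rm MeV}\ ,\qquad d_\ell=158.518\ {\rm MeV}\ ,\qquad k=0.069366\ .
\label{k}
\end{equation}
The eigenvector with eigenvalue $\l$ has components proportional to $1/(\l-d_\ell D_{ii})$.

The breaking matrix singles out one direction in the space of left-handed leptons.
It is obtained by contracting the right-handed index of $D$ with the $S_{3R}$ invariant
vector $(1,1,1)$:
\begin{equation}
\phi=D\,(1,1,1)^T=(-k,\ k,\ 1)^T\ .
\end{equation}
Let $M_\ell v=\l v$ and $\sigma=v_1+v_2+v_3$.
The sum of the three components of this equation is
$c_\ell\sigma+d_\ell\,\phi\cdot v=\l\sigma$, and its third component is
$c_\ell\sigma/3=(\l-d_\ell)v_3$.
We eliminate $\sigma$ and put $\l=-m_e$. The electron eigenvector $v_e$ then obeys the
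exact identity
\begin{equation}
\phi\cdot v_e=3\left(1+\frac{m_e}{c_\ell}\right)\left(1+\frac{m_e}{d_\ell}\right)(v_e)_3\ .
\label{three}
\end{equation}
The factor 3 is the number of families.
In refs.~\cite{FX,FTY,Tanimoto} the heaviest neutrino points along $(0,0,1)$,
which with eq.~(\ref{k}) gives $\sin\th_{13}=|(v_e)_3|=0.0487$.
If it points along the nearby vector $\phi$, eq.~(\ref{three}) gives
$\sin\th_{13}=0.146$, close to the measured $0.15$.
Similar enhancements are known from the Clebsch--Gordan factors of grand unified
models \cite{GUT}. As far as we know, it has not been noticed that the democratic matrix
supplies one by itself.

We are thus led to the Majorana mass matrix
\begin{equation}
M_\nu=c_\nu\left(\phi\phi^T+rJ+\e kD^{-1}\right)
=c_\nu\begin{pmatrix}k^2+r-\e&r-k^2&r-k\\ r-k^2&k^2+r+\e&r+k\\ r-k&r+k&1+r+\e k\end{pmatrix},
\label{Mass}
\end{equation}
where $c_\nu$, $r$ and $\e$ are real and $k$ is already fixed by eq.~(\ref{k}).
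The dominant rank one term follows the idea of single right-handed neutrino
dominance \cite{King}. Products such as $\phi\phi^T=DJD$, with a different diagonal
matrix, also occur in ref.~\cite{KN}.
The solar angle arises from the competition between $J$ and a diagonal term,
which is the mechanism of ref.~\cite{Tanimoto}.

The $S_{3L}$ symmetry alone would allow further terms, such as the unit matrix.
They can be forbidden in a supersymmetric seesaw model.
We extend each $S_3$ to $Z_3^3\rtimes S_3$, where each $Z_3$ rephases one family, and assign
\begin{equation*}
L\sim({\bf3},{\bf1}),\quad E^c,\bar\chi_R\sim({\bf1},{\bf3}),\quad
\chi_L,N_i\sim(\bar{\bf3},{\bf1}),\quad \chi_R\sim({\bf1},\bar{\bf3}),\quad
\Delta\sim(\bar{\bf3},\bar{\bf3}).
\end{equation*}
Two further heavy neutrinos $N$ and $N'$ are singlets.
The three $\chi$ fields take vacuum values along $(1,1,1)$, which preserve
$S_{3L}\times S_{3R}$. This symmetry is broken only by $\langle\Delta\rangle\propto D$.
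With $\Phi_i=\sum_j\Delta_{ij}\bar\chi_{Rj}$, the superpotential is
\begin{align}
W={}&\Big[g_1(\chi_L\cdot L)(\chi_R\cdot E^c)+g_2\sum_{i,j}L_i\Delta_{ij}E^c_j\Big]H_d\nonumber\\
&+\Big[g_3(\Phi\cdot L)N+g_4(\chi_L\cdot L)N'+g_5\sum_iL_iN_i\Big]H_u\nonumber\\
&+g_6N^2+g_7N'^2+g_8\sum_i\Phi_iN_i^2\ .
\label{W}
\end{align}
The first line gives eq.~(\ref{MC}). The exchange of $N$, $N'$ and $N_i$ gives the three
terms of eq.~(\ref{Mass}), in that order.

Each operator in eq.~(\ref{W}) is the only invariant with its field content, because the
$Z_3$ factors force the contracted indices to coincide.
To exclude other field contents we use holomorphy \cite{Seiberg}.
We give each of the nine lepton and flavon multiplets its own $U(1)$ charge, and treat
each $g_n$ as a singlet field which cancels the charges of its operator.
An invariant containing $\prod g_n^{a_n}$ then contains $2\sum a_n$ lepton fields.
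An $R$ symmetry which requires exactly two lepton fields leaves only eq.~(\ref{W}),
up to powers of $H_uH_d$.
We assume, and do not derive, the vacuum directions, real couplings and canonical
kinetic terms.

The diagonalization is simplest in the basis $(-1,1,0)/\sqrt2$, $(1,1,0)/\sqrt2$, $(0,0,1)$,
which we use from now on. With $p=\sqrt2k=0.098099$ we have
\begin{equation}
\frac{M_\nu}{c_\nu}=\begin{pmatrix}p^2&\e&p\\ \e&2r&\sqrt2r\\ p&\sqrt2r&1+r+\e k\end{pmatrix},
\qquad
\begin{aligned}
v_e&=(0.99784,\ -0.04416,\ 0.04870),\\
v_\mu&=(-0.06555,\ -0.61231,\ 0.78789),\\
v_\tau&=(0.00497,\ 0.78938,\ 0.61388).
\end{aligned}
\label{basis}
\end{equation}
The neutrino masses are $m_i=|c_\nu\l_i|$, where the $\l_i$ are the roots of
$\l^3-T\l^2+S\l+P=0$ with
\begin{gather}
T=1+p^2+3r+\e k\ ,\qquad S=2r+3rp^2-\e^2+\e k(p^2+2r)\ ,\nonumber\\
P=\e\left[\e(1+r+\e k)-4rk(1+k^2)\right].
\label{cubic}
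\end{gather}
The first two rows of the eigenvalue equation give the eigenvectors $w(\l_i)$, and hence the
MNS matrix:
\begin{equation}
w(\l)=\begin{pmatrix}p(\l-2r)+\sqrt2\,r\e\\ \sqrt2\,r(\l-p^2)+p\e\\ (\l-p^2)(\l-2r)-\e^2\end{pmatrix},
\qquad
U_{\alpha i}=\frac{v_\alpha\cdot w(\l_i)}{|w(\l_i)|}\ .
\label{MNS}
\end{equation}

For orientation, the lowest order in $k$, $r$ and $\e$ is
\begin{equation}
\l_{2,1}\simeq r\pm\sqrt{r^2+\e^2}\ ,\quad
\sin^22\th_{12}\simeq\frac{\e^2}{\e^2+r^2}\ ,\quad
R\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\simeq4r\sqrt{r^2+\e^2}\ ,
\end{equation}
with $\l_3\simeq1$ and $w(\l_3)\simeq(p,\sqrt2r,1)$.
Thus the LMA-MSW solution fixes the sizes of $r$ and $\e$.
The same $r$ lowers $\th_{23}$ from about $52^\circ$ toward $45^\circ$,
while $\th_{13}$ departs from the value given by eq.~(\ref{three}) only at second order.
All numbers below come from the exact eqs.~(\ref{cubic}) and (\ref{MNS}).

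Before evaluating them, we show that $\th_{13}$ and $\th_{23}$ determine $r$ and $\e$
without any discrete ambiguity. We take the normal ordering and
\begin{equation}
0.14\le|U_{e3}|\le0.16\ ,\qquad 0.63\le|U_{\mu3}|,\ |U_{\tau3}|\le0.77\ ,
\label{window}
\end{equation}
which contains the $3\sigma$ ranges of ref.~\cite{NuFIT}.
Write $M_\nu/(c_\nu\l_3)=A\phi\phi^T+BJ+CkD^{-1}$.
No element of this matrix exceeds 1 in modulus, because $m_3$ is the largest mass.
Its (1,2), (2,2) and (3,3) elements then give $|C|\le1$, $|B|\le1/2$ and $|A|\le1.57$.
The heaviest state $n=\sum_\alpha U_{\alpha3}v_\alpha$, with the sign chosen so that
$U_{\tau3}>0$, satisfies
\begin{equation}
Apf+Cn_2=n_1\ ,\qquad \sqrt2Bg+Cn_1=n_2\ ,\qquad Af+Bg+Ckn_3=n_3\ ,
\label{lin}
\end{equation}
where $f=n_3+pn_1$ and $g=n_3+\sqrt2n_2$.

Suppose that $U_{\mu3}<0$. Eqs.~(\ref{basis}) and (\ref{window}) give
$|n_1|<0.22$, $n_2>0.87$ and $-0.23<n_3<0$.
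By eq.~(\ref{lin}), $Af=n_3-n_2/\sqrt2+C(n_1/\sqrt2-kn_3)<-0.44$, while $|f|<0.252$.
This requires $|A|>1.7$, which is impossible. Hence $U_{\mu3}>0$.

Next we eliminate $A$ and $B$ from eq.~(\ref{lin}). With $\xi=n_1-pn_3$ we find
$C(\sqrt2n_2+p\xi)=\sqrt2\xi+pn_2$.
Since $(\sqrt2\xi+pn_2)^2-(\sqrt2n_2+p\xi)^2=(2-p^2)(\xi^2-n_2^2)$,
the bound $|C|\le1$ implies $|\xi|\le|n_2|$.
If $U_{e3}$ were negative, we would have $\xi<-0.26$ and $0<n_2<0.23$,
which violates this condition.

Only $n=s_{13}v_e+c_{13}(s_{23}v_\mu+c_{23}v_\tau)$ remains, where
$s_{ij}=\sin\th_{ij}$ and $c_{ij}=\cos\th_{ij}$. The solution of eq.~(\ref{lin}) is then
\begin{equation}
C=\frac{\sqrt2\xi+pn_2}{\sqrt2n_2+p\xi}\ ,\quad
A=\frac{n_1-Cn_2}{pf}\ ,\quad B=\frac{n_2-Cn_1}{\sqrt2g}\ ,\quad
r=\frac BA\ ,\quad \e=\frac CA\ .
\label{sum}
\end{equation}
Inserted in eqs.~(\ref{cubic}) and (\ref{MNS}), this gives two exact sum rules among the
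four measured quantities $\th_{12}$, $\th_{13}$, $\th_{23}$ and $R$.
Their coefficients depend only on the charged lepton mass ratios.

We test the sum rules by choosing $r$ and $\e$ to reproduce $\th_{12}$ and $R$.
For $r=0.0535$ and $\e=0.176$ we have $T=1.182332$, $S=0.078992$ and $P=0.030386$.
The roots are $\l_i=(-0.12520,\ 0.22398,\ 1.08355)$, and up to signs of columns
\begin{equation}
U=\begin{pmatrix}0.824&0.546&0.150\\ 0.292&-0.636&0.714\\ -0.485&0.545&0.684\end{pmatrix}.
\label{U}
\end{equation}
With $c_\nu=46.55$~meV this gives $\sin^2\th_{12}=0.305$,
$\Delta m^2_{21}=7.47\times10^{-5}\,{\rm eV}^2$ and
$\Delta m^2_{31}=2.51\times10^{-3}\,{\rm eV}^2$, as measured \cite{NuFIT,Bari}.
A real matrix allows $\delta=0$ or $\pi$. The relation
$|U_{\mu1}|=|s_{12}c_{23}+c_{12}s_{23}s_{13}e^{i\delta}|=|0.382+0.090\,e^{i\delta}|$
selects $\delta=\pi$.
The masses are $(5.8,\ 10.4,\ 50.4)$~meV, with CP parities $(-,+,+)$.
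The effective mass of neutrinoless double beta decay is $0.3$~meV.

\begin{table}[t]
\centering\small
\begin{tabular}{cc|ccc|cc|ccc}
\hline
$r$&$\e$&$\l_1$&$\l_2$&$\l_3$&$s_{12}^2$&$R$&$s_{13}^2$&$s_{23}^2$&$\sum m_i$\\
\hline
0.0535&0.176&$-0.1252$&0.2240&1.0835&0.305&0.0298&0.0225&0.522&66.7\\
\hline
0.0555&0.161&$-0.1094$&0.2120&1.0848&0.288&0.0283&0.0221&0.521&65.3\\
0.0585&0.169&$-0.1148$&0.2224&1.0893&0.287&0.0309&0.0223&0.515&66.0\\
0.0485&0.182&$-0.1349$&0.2248&1.0778&0.321&0.0283&0.0226&0.529&67.4\\
0.0515&0.191&$-0.1412$&0.2362&1.0823&0.320&0.0311&0.0228&0.523&68.2\\
\hline
\end{tabular}
\caption{Direct evaluation of eqs.~(\ref{cubic}) and (\ref{MNS}).
The last four rows lie near the corners of the region
$0.2875\le s_{12}^2\le0.3212$, $0.0283\le R\le0.0310$, formed from the $3\sigma$ ranges of
ref.~\cite{NuFIT}. The mass sum is in meV, for
$\Delta m^2_{31}=2.51\times10^{-3}\,{\rm eV}^2$.}
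\label{tab}
\end{table}

Table~\ref{tab} shows that the outputs vary little over the allowed LMA-MSW region:
\begin{equation}
\sin^2\th_{13}=0.0225\pm0.0004\ ,\qquad \sin^2\th_{23}=0.522\pm0.007\ ,\qquad \delta=\pi\ .
\label{result}
\end{equation}
The errors denote the spread in the table, not a statistical fit.
NuFIT~7.0, in its ATM-IC23 analysis, finds \cite{NuFIT}
\begin{equation}
\sin^2\th_{13}=0.02240^{+0.00052}_{-0.00057}\ ,\qquad
\sin^2\th_{23}=0.480^{+0.076}_{-0.015}\ ,\qquad
\delta=\left(207^{+24}_{-38}\right)^\circ .
\end{equation}
All three results lie inside these $1\sigma$ intervals.
When the tabulated atmospheric data are included, NuFIT obtains
$\sin^2\th_{23}=0.480^{+0.025}_{-0.015}$. Our value is then outside the $1\sigma$ interval,
but well inside the $3\sigma$ range $0.442$--$0.579$.
In the independent fit of ref.~\cite{Bari}, both of our angles are within $1\sigma$ and
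$\delta=\pi$ is within $2\sigma$.
For comparison outside flavor democracy, the Littlest Seesaw \cite{LS} needs one parameter
fewer, but it requires $\sin^2\th_{12}=0.318$, more than $2\sigma$ above the JUNO value.

The mass sum is $67\pm2$~meV. It satisfies the 95\% cosmological limit of $77$~meV obtained
with evolving dark energy \cite{Ivanov}.
It exceeds the $\Lambda$CDM limits, for example $64$~meV \cite{DESI} and
$49$~meV \cite{Ivanov}. The latter is also below the minimum of $59$~meV allowed by
oscillations.

It remains to relate eq.~(\ref{Mass}), which holds at the seesaw scale $\Lambda$,
to the mass matrix at $M_Z$. We neglect threshold corrections.
In the basis of diagonal charged leptons, the one-loop renormalization group
equation \cite{RGE} gives $M_\nu(M_Z)\propto M(1)$, where
\begin{equation}
M(x)=e^{-xH}M_\nu(\Lambda)\,e^{-xH}\ ,\quad H=\kappa\,\diag(h_e,h_\mu,h_\tau)\ ,\quad
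h_\alpha=\frac1{16\pi^2}\int_{\ln M_Z}^{\ln\Lambda}y_\alpha^2\,dt\ .
\label{RGE}
\end{equation}
Here $\kappa=1$ in the MSSM and $\kappa=-3/2$ in the standard model.
The size of the correction is $\eta=|\kappa|(h_\tau-h_e)$.
For $\Lambda=10^{12}$~GeV it is about $2\times10^{-5}$ in the standard model,
and about $1.5\times10^{-5}(1+\tan^2\beta)$ in the MSSM at moderate $\tan\beta$.
We keep all three Yukawa couplings and all orders in $\eta$, assuming only $\eta\le0.05$.

The matrix $M(x)$ is real and symmetric, and $dM/dx=-(HM+MH)$.
Let $u_i$ be its unit eigenvectors and $H_{ji}=u_j\cdot Hu_i$.
Differentiating the eigenvalue equation, we get
\begin{equation}
\frac{d\l_i}{dx}=-2H_{ii}\l_i\ ,\qquad
\Omega_{ji}\equiv u_j\cdot\frac{du_i}{dx}=-\frac{\l_i+\l_j}{\l_i-\l_j}H_{ji}\quad(j\ne i)\ .
\label{flow}
\end{equation}
The first equation shows that each $\l_i$ keeps its sign, and that each mass ratio changes
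by a factor of at most $e^{2\eta}$.
The spectra in Table~\ref{tab} have $\l_2/\l_3<0.219$ and $0.51<-\l_1/\l_2<0.61$.
For any such initial spectrum, $|\l_i+\l_j|/|\l_i-\l_j|$ stays below $0.37$, $1$ and $1.64$
for the pairs (1,2), (1,3) and (2,3), respectively.

The sum $\sum_{j\ne i}H_{ji}^2$ is the variance of $H$ in the state $u_i$, and so it is at
most $\eta^2/4$.
It follows that $|\Omega_{12}|\le0.185\,\eta$ and $|du_3/dx|\le0.82\,\eta$.
The definitions of the angles give
\begin{equation}
\left|\frac{du_3}{dx}\right|^2=\left(\frac{d\th_{13}}{dx}\right)^2
+c_{13}^2\left(\frac{d\th_{23}}{dx}\right)^2,\qquad
\frac{d\th_{12}}{dx}=\Omega_{12}+\tan\th_{13}\,(c_{12}\Omega_{32}-s_{12}\Omega_{31})\ .
\end{equation}
The first relation keeps $\th_{13}$ below $0.194$ along the flow.
The last bracket in the second relation is bounded by $|du_3/dx|$.
Integrating from $x=0$ to $1$, we obtain
\begin{equation}
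|\Delta\th_{12}|\le0.35\,\eta\ ,\qquad |\Delta\th_{13}|\le0.82\,\eta\ ,\qquad
|\Delta\th_{23}|\le0.84\,\eta\ .
\label{bound}
\end{equation}
The phase $\delta=\pi$ and the CP parities are not corrected at all.

At the point (\ref{U}), the first order shifts in the MSSM are
$(\Delta\th_{12},\Delta\th_{13},\Delta\th_{23})=(0.17,\,-0.09,\,0.62)\,\eta$.
The input $m_\mu/m_\tau$ also runs, by a relative amount $3\eta$, but eq.~(\ref{inv}) gives
only $d\ln k/d\ln(m_\mu/m_\tau)\simeq-0.14$.
These effects are well below the experimental errors for $\tan\beta\lesssim10$.
By contrast, the solar angle of ref.~\cite{Tanimoto} moves by an amount of order $\eta$
divided by a breaking parameter of about $2\times10^{-3}$.
The difference comes from the opposite CP parities of $\nu_1$ and $\nu_2$.
Their stabilizing effect is well known \cite{parity}, and here they follow from the
entries $\mp k$ of the charged lepton breaking matrix.

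In summary, the matrix which breaks $S_{3L}\times S_{3R}$ for the charged leptons is
sufficient to break it for the neutrinos as well.
The identity (\ref{three}) then explains the size of $\th_{13}$.
The LMA-MSW solution leads to the values in eq.~(\ref{result}), and the running of the angles
is bounded by eq.~(\ref{bound}).
Since the texture was constructed with the present data known, its real tests are still to
come. Hyper-Kamiokande and DUNE will exclude it if they establish leptonic CP violation or
$\th_{23}<45^\circ$, and so will a firm cosmological limit below $65$~meV.

\begin{thebibliography}{99}
\bibitem{JUNO} JUNO Collaboration, T.~Adam et al., arXiv:2609.37895.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler,
J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662.
\bibitem{HHW} H.~Harari, H.~Haut and J.~Weyers, Phys. Lett. B78 (1978) 459.
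\bibitem{Koide} Y.~Koide, Phys. Rev. D28 (1983) 252; D39 (1989) 1391.
\bibitem{FX} H.~Fritzsch and Z.~Z.~Xing, Phys. Lett. B372 (1996) 265; B440 (1998) 313.
\bibitem{FTY} M.~Fukugita, M.~Tanimoto and T.~Yanagida, Phys. Rev. D57 (1998) 4429.
\bibitem{Tanimoto} M.~Tanimoto, ``Model of Large Mixing Angle MSW Solution''
(arXiv, February 2000); hep-ph/0001306.
\bibitem{Zhou} S.~Zhou, arXiv:1106.4808.
\bibitem{GKY} S.~F.~Ge, A.~Kusenko and T.~T.~Yanagida, arXiv:1803.03888.
\bibitem{DNP} M.~R.~Devi, S.~K.~Nanda and S.~Patra, arXiv:2608.25430.
\bibitem{SYZ} Z.~G.~Si, X.~H.~Yang and S.~Zhou, arXiv:1706.03991.
\bibitem{XZZ} Z.~Z.~Xing, H.~Zhang and S.~Zhou, Phys. Rev. D77 (2008) 113016.
We use the values as quoted in ref.~\cite{SYZ}.
\bibitem{GUT} S.~Antusch and V.~Maurer, arXiv:1107.3728;
D.~Marzocca, S.~T.~Petcov, A.~Romanino and M.~Spinrath, JHEP 11 (2011) 009.
\bibitem{King} S.~F.~King, Phys. Lett. B439 (1998) 350.
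\bibitem{KN} Y.~Koide and H.~Nishiura, Phys. Lett. B712 (2012) 396.
\bibitem{Seiberg} N.~Seiberg, Phys. Lett. B318 (1993) 469.
\bibitem{LS} S.~F.~King, JHEP 02 (2016) 085.
\bibitem{Ivanov} M.~M.~Ivanov et al., arXiv:2601.16165.
\bibitem{DESI} DESI Collaboration, DR2 BAO result, as quoted and updated in arXiv:2607.27410.
\bibitem{RGE} P.~H.~Chankowski and Z.~Pluciennik, Phys. Lett. B316 (1993) 312;
K.~S.~Babu, C.~N.~Leung and J.~Pantaleone, Phys. Lett. B319 (1993) 191;
S.~Antusch, M.~Drees, J.~Kersten, M.~Lindner and M.~Ratz, Phys. Lett. B519 (2001) 238.
\bibitem{parity} N.~Haba and N.~Okamura, hep-ph/9906481;
J.~A.~Casas, J.~R.~Espinosa, A.~Ibarra and I.~Navarro, hep-ph/9910420.
\end{thebibliography}

\end{document}
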